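\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Self-Similar Surfaces: One Commutator and Four Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the commutator width and the involution width of the homeomorphism group and the mapping class group of every uniformly self-similar surface. Each element is a single commutator and a product of four involutions, and three involutions do not suffice. The best earlier bounds were two commutators and eight involutions. In fact, each element is a product of four conjugates of any normal generator. We also decide exactly which self-similar surfaces have groups that are perfect, or generated by involutions. In all remaining cases the groups surject onto an uncountable direct sum of copies of $\Q$.
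\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected, oriented surface of infinite type. We write $G(\Sigma)$ for either its group $\Homeo^+(\Sigma)$ of orientation preserving homeomorphisms or its mapping class group $\mcg(\Sigma)$. We are concerned with whether $G(\Sigma)$ is generated by commutators or by involutions, and with the number of factors required.

Malestein and Tao \cite{MT} took up these questions for \emph{self-similar} surfaces: those of genus $0$ or $\infty$ whose ends space is self-similar in the sense of Mann and Rafi \cite{MR}. Such a surface has either one maximal end or a Cantor set of them. In the second case it is called \emph{uniformly} self-similar, the basic example being the sphere minus a Cantor set. The main theorem of \cite{MT} writes each element of $G(\Sigma)$, for $\Sigma$ uniformly self-similar, as a product of at most $3$ commutators and of at most $12$ involutions. Vlamis \cite[Theorem 8.1]{VlaA} lowered the first number to $2$. He also showed that $8$ conjugates of $h^{\pm1}$ suffice whenever $h$ moves a maximal end, which lowers the second number to $8$. (See \cite{CC} for earlier work on the Cantor set case.) Our main theorem gives the exact values.

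\begin{introthm}\label{thmA}
Let $\Sigma$ be uniformly self-similar. Every element of $G(\Sigma)$ is a commutator, and is a product of four conjugates of one fixed involution. Some element of $G(\Sigma)$ is not a product of three or fewer involutions.
\end{introthm}

The upper bounds come from a statement about conjugacy classes.

\begin{introthm}\label{thmB}
Let $\Sigma$ be uniformly self-similar.
\begin{enumerate}
\item There is a conjugacy class $C=C^{-1}$ with $C^2=G(\Sigma)$.
\item If each of $h_1,\dots,h_4\in G(\Sigma)$ moves a maximal end, then every element of $G(\Sigma)$ has the form $g_1g_2g_3g_4$ with $g_i$ conjugate to $h_i$.
\end{enumerate}
\end{introthm}

An element fixing all maximal ends lies in a proper normal subgroup. So the hypothesis in (2) is necessary, and by Theorem \ref{thmA} the number four cannot be lowered.

The class $C$ consists of the homeomorphisms with north--south dynamics. For (1) we follow the strategy by which Tsuboi \cite{Tsu} proved that $\Homeo^+(S^n)$ has commutator width one, and which Bhat and Vlamis \cite{BV} carried over to $\R^n$: given $f$, find $g$ so that $g$ and $gf$ both lie in $C$. For (2) we show that $C$ lies in the product of the classes of any two normal generators. The lower bound in Theorem \ref{thmA} starts from a simple observation. If a product of three involutions fixes every end, then the involutions generate a group of order at most four on the ends. This constrains linking numbers in genus $0$ and the flux of handles in infinite genus.

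With one maximal end, both behaviors occur. The groups of the one-ended surface of infinite genus \cite{Dom} and of $\R^2\setminus\N$ \cite{MT} are not perfect, while those of the \emph{telescoping} surfaces of Vlamis \cite{VlaB} are. We locate the dividing line. Fix a maximal end $\mu$. A \emph{block} is the closure of that side of a separating simple closed curve which does not contain $\mu$. Call $\Sigma$ \emph{absorbing} if some block contains a copy of every block in its interior. Uniformly self-similar surfaces are always absorbing.

\begin{introthm}\label{thmC}
Let $\Sigma$ be a self-similar surface of infinite type.
\begin{enumerate}
\item If $\Sigma$ is absorbing, then every element of $G(\Sigma)$ is a product of two commutators, and of eight conjugates of one fixed involution.
\item Otherwise, $G(\Sigma)$ surjects onto $\bigoplus_{2^{\aleph_0}}\Q$.
\end{enumerate}
Hence each of the following properties of $G(\Sigma)$ is equivalent to $\Sigma$ being absorbing: perfect, uniformly perfect, generated by torsion, generated by involutions, normally generated by one involution.
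\end{introthm}

No stability or tameness of the ends is assumed. For telescoping surfaces, the bound of two commutators is due to Vlamis \cite{VlaB}. He asked there whether the group of a telescoping surface with one maximal end is generated by involutions, or by torsion. Part (1) answers this positively for orientable surfaces (Remark \ref{rem:tel}). Part (2) uses the method of Domat \cite{Dom}, which Bestvina, Domat and Rafi \cite{BDR} applied to stable surfaces with a non-telescoping end in their study of automatic continuity. Our contribution to (2) is to show that this method applies whenever (1) does not.

We do not claim that the constants in Theorem \ref{thmC} are sharp. For an absorbing surface with one maximal end, our results place the commutator width in $\{1,2\}$ and the involution width between $4$ and $8$. The exact values in that case remain open.

The paper is arranged as follows. Section \ref{sec:prelim} collects facts about ends and half-spaces. Section \ref{sec:upper} proves Theorem \ref{thmB} and the upper bounds in Theorem \ref{thmA}, and Section \ref{sec:lower} proves the lower bound. Theorem \ref{thmC} is proved in Section \ref{sec:one}.

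\section{Preliminaries}\label{sec:prelim}

\subsection{Ends and self-similarity}

All homeomorphisms of surfaces preserve orientation. Let $E$ be the space of ends of $\Sigma$ and $E^g\subset E$ the set of ends accumulated by genus. Homeomorphisms between subsets of $E$ are required to respect $E^g$. The space $\widehat\Sigma=\Sigma\cup E$ is compact and metrizable, and homeomorphisms of $\Sigma$ extend to it.

The space $E$ is \emph{self-similar} if, in every finite clopen partition of $E$, some part contains a clopen copy of $E$. For ends $x,y$, write $x\preceq y$ if every neighborhood of $y$ contains a clopen copy of a neighborhood of $x$. Let $M$ be the set of ends maximal for this preorder. It is invariant under homeomorphisms.

\begin{proposition}[\cite{MR}; {\cite[Section 2]{MT}}]\label{prop:ends}
Let $\Sigma$ be self-similar. Then $M$ is a point or a Cantor set, and $M\subset E^g$ if $\Sigma$ has infinite genus. If $U,V\subset E$ are clopen, $x\in U\cap M$ and $y\in V\cap M$, then some homeomorphism $U\to V$ takes $x$ to $y$.
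\end{proposition}

Call a homeomorphism between boundaries of oriented surfaces \emph{compatible} if it preserves the boundary orientations. We use the classification of surfaces in the following form.

\begin{theorem}[\cite{Ric}]\label{thm:class}
Let $S,S'$ be connected oriented surfaces with compact boundary, the same genus, and homeomorphic ends spaces. Then every compatible homeomorphism $\partial S\to\partial S'$ extends to a homeomorphism $S\to S'$.
\end{theorem}

\subsection{Pieces and half-spaces}

A \emph{piece} $D$ is the closure of one side of a separating simple closed curve. We write $D^*$ for the closure of the other side, $E(D)$ for the set of ends of $D$, and $\widehat D=D\cup E(D)$. Each end has a neighborhood basis in $\widehat\Sigma$ of sets $\widehat D$. Each non-empty proper clopen subset of $E$ has the form $E(D)$ \cite[Lemma 2.1]{FGM}. If $A\subset\inte D$ are pieces, the closure of $D\setminus A$ is the \emph{band} between them.

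For the rest of this section let $\Sigma$ be uniformly self-similar. As in \cite{MT}, a \emph{half-space} is a piece $H$ such that both $H$ and $H^*$ have a maximal end. Since $M$ is perfect, each has infinitely many. For half-spaces, we write $A\Subset H$ if $A\subset\inte H$ and the band between them has a maximal end. This is equivalent to $H^*\Subset A^*$.

\begin{lemma}\label{lem:ext}
Let $A_1,\dots,A_k$, with $k\ge0$, be disjoint half-spaces in the interior of a half-space $H$, and suppose some maximal end of $H$ belongs to none of them. Let $A_i'\subset H'$ be another such configuration. Then any homeomorphisms $A_i\to A_i'$, together with any compatible homeomorphism $\partial H\to\partial H'$, extend to a homeomorphism $H\to H'$.
\end{lemma}

\begin{proof}
The surfaces $H\setminus\bigcup\inte A_i$ and $H'\setminus\bigcup\inte A'_i$ are connected and have maximal ends. By Proposition \ref{prop:ends}, they have the same genus and homeomorphic ends spaces. Apply Theorem \ref{thm:class}.
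\end{proof}

In particular, $\Homeo^+(\Sigma)$ acts transitively on half-spaces. Also, the bands of any two pairs $A\Subset H$ and $A'\Subset H'$ are homeomorphic, with arbitrary compatible boundary values.

A \emph{chain} from a maximal end $q$ to a maximal end $p$ is a sequence $(H_n)_{n\in\Z}$ of half-spaces with
\[
H_{n+1}\Subset H_n,\qquad \bigcap_n\widehat{H_n}=\{p\},\qquad \bigcap_n\widehat{H_n^*}=\{q\}.
\]
The bands between consecutive terms form a locally finite cover of $\Sigma$. Working band by band, we can therefore map any chain to any other by a homeomorphism of $\Sigma$. In particular, each chain has a \emph{shift}: a homeomorphism $t$ with $tH_n=H_{n+1}$ for all $n$.

\begin{lemma}\label{lem:chain}
Let $p\ne q$ be maximal ends, and let $F$ be a finite set of homeomorphisms preserving $\{p,q\}$. There is a chain $(H_n)$ from $q$ to $p$ such that, for all $f\in F$ and $n\in\Z$:
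\begin{enumerate}
\item if $f$ fixes $p$ and $q$, then $fH_n\subset H_{n-1}$;
\item if $f$ swaps $p$ and $q$, then $fH_n\subset H^*_{1-n}$ and $fH_n^*\subset H_{-n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a half-space $P_0$ containing $p$ but not $q$, and put $Q_0=P_0^*$. Inductively choose half-space neighborhoods $P_{n+1}\Subset P_n$ of $p$ and $Q_{n+1}\Subset Q_n$ of $q$, with diameters tending to $0$. By continuity we may take them so small that every $f\in F\cup F^{-1}$ sends $P_{n+1},Q_{n+1}$ into $P_n,Q_n$ respectively if it fixes $p$, and into $Q_n,P_n$ respectively otherwise. Set $H_n=P_n$ and $H_{-n}=Q_n^*$ for $n\ge0$. Each required inclusion is one of those just arranged, or follows from one for $f^{-1}$ by taking complements.
\end{proof}

Taking $F=\emptyset$, we see that $\Homeo^+(\Sigma)$ acts transitively on ordered pairs of distinct maximal ends.

\section{Generation by north--south homeomorphisms}\label{sec:upper}

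In this section $\Sigma$ is uniformly self-similar. We first show that the north--south homeomorphisms form a single conjugacy class. We then state two factorization results, deduce the upper bounds from them, and finally prove them.

\begin{definition}
Let $A\Subset H$ be half-spaces. A homeomorphism $\alpha\colon H\to A$ is a \emph{contraction} if the closures of the sets $\alpha^n(H)$ in $\widehat\Sigma$ have exactly one point in common. An element $g\in\Homeo^+(\Sigma)$ is \emph{north--south} if there is a half-space $H$ such that $g|_H$ and $g^{-1}|_{H^*}$ are contractions.
\end{definition}

If $gH\Subset H$, then $g|_H$ is a contraction exactly when $g|_{gH}$ is one. If $g$ is north--south, the two common points lie in $M$, because $M$ is compact and meets every set involved. So $(g^nH)_{n\in\Z}$ is a chain.

\begin{lemma}\label{lem:ns}
\begin{enumerate}
\item If $A\Subset H$, every compatible homeomorphism $\partial H\to\partial A$ extends to a contraction $H\to A$.
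\item If $(H_n)$ is a chain and $gH_n\subset H_{n+1}$ for all $n$, then $g$ is north--south.
\item The north--south homeomorphisms form one conjugacy class, which is closed under inversion.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose half-spaces $H=A_0\Supset A=A_1\Supset A_2\Supset\cdots$ shrinking to a maximal end. Map each band onto the next, starting with the given boundary map.

For (2), note that $gH_0\Subset H_0$, and that $g^nH_0\subset H_n$ and $g^{-n}H_0^*\subset H^*_{-n}$ for $n\geq0$.

For (3), the definition is invariant under conjugation and inversion. Let $g,g'$ be north--south with half-spaces $H,H'$. Let $B$ be the band between $gH$ and $H$, and define $B'$ likewise. Choose a homeomorphism $k_0\colon B\to B'$ with $k_0(\partial H)=\partial H'$ and $k_0g=g'k_0$ on $\partial H$. The maps $(g')^nk_0g^{-n}$ on the bands $g^nB$ fit together to a homeomorphism $k$ of $\Sigma$, and $kg=g'k$.
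\end{proof}

\begin{proposition}\label{prop:two}
Every $f\in\Homeo^+(\Sigma)$ is a product of two north--south homeomorphisms.
\end{proposition}

\begin{proposition}\label{prop:conj}
If $h_1,h_2\in\Homeo^+(\Sigma)$ each move a maximal end, then the product of some conjugate of $h_1$ and some conjugate of $h_2$ is north--south.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmB} and of the upper bounds in Theorem \ref{thmA}]
The statements pass from $\Homeo^+(\Sigma)$ to $\mcg(\Sigma)$, so we work in the former. Let $C$ be the class of north--south homeomorphisms and $C_i$ the class of $h_i$. Proposition \ref{prop:two} gives $C^2=\Homeo^+(\Sigma)$. Proposition \ref{prop:conj} and Lemma \ref{lem:ns}(3) give $C\subset C_1C_2$ and $C\subset C_3C_4$. This proves Theorem \ref{thmB}.

Since $C=C^{-1}$, each element of $C^2$ has the form $g\cdot kg^{-1}k^{-1}$, so it is a commutator. By \cite[Lemma 3.5]{MT}, there is an involution $\tau$ such that a product of two conjugates of $\tau$ moves a half-space off itself. Such a $\tau$ moves a maximal end, so it is also an involution in $\mcg(\Sigma)$. Take all $h_i=\tau$.
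\end{proof}

\subsection{Proofs of the factorizations}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Suppose first that $f$ fixes two maximal ends. Take the chain given by Lemma \ref{lem:chain} for $F=\{f\}$, and a shift $t$ of it. Then $ft^2H_n\subset H_{n+1}$ for all $n$. By Lemma \ref{lem:ns}, both factors in $f=(ft^2)t^{-2}$ are north--south.

Otherwise $f$ moves a maximal end, so there is a half-space $U$ with $U\cap fU=\emptyset$. Choose disjoint half-spaces $P,R\subset U$ which both miss some maximal end $z$ of $U$. Then $P$ and $fP$ are disjoint half-spaces in $\inte R^*$, and $R$ and $f^{-1}R$ are disjoint half-spaces in $\inte P^*$. None of these four contains $z$.

Choose disjoint half-spaces $P_1,P_2\subset\inte P$ which both miss some maximal end of $P$. Choose $R_1,R_2\subset\inte R$ in the same way. Lemma \ref{lem:ns}(1) provides contractions
\[
\alpha_1\colon P\to P_1,\qquad \alpha_2\colon P\to P_2,\qquad \beta_1\colon R\to R_1,\qquad \beta_2\colon f^{-1}R\to f^{-1}R_2 .
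\]
Apply Lemma \ref{lem:ext} twice, to construct maps $R^*\to P$ and $P^*\to R$ with mutually inverse boundary values. We obtain $g\in\Homeo^+(\Sigma)$ with $gR^*=P$ and
\[
g|_P=\alpha_1,\qquad g|_{fP}=\alpha_2f^{-1},\qquad g^{-1}|_R=\beta_1,\qquad g^{-1}|_{f^{-1}R}=f\beta_2 .
\]
Now $g$ maps $R^*$ onto $P\Subset R^*$, and $g|_P$ and $g^{-1}|_R$ are contractions. So $g$ is north--south. Similarly, $gf$ maps $f^{-1}R^*$ onto $P\Subset f^{-1}R^*$, with $gf|_P=\alpha_2$ and $(gf)^{-1}|_{f^{-1}R}=\beta_2$. So $gf$ is north--south, and $f=g^{-1}(gf)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conj}]
Suppose first that $h_1^2$ and $h_2^2$ fix every maximal end. Then each $h_i$ swaps two maximal ends, and after conjugating we may assume that both swap the same pair. Take the chain given by Lemma \ref{lem:chain} for $F=\{h_1,h_2\}$, and a shift $t$ of it. Then
\[
(t^2h_1t^{-2})h_2H_n\subset t^2h_1t^{-2}H^*_{1-n}=t^2h_1H^*_{-1-n}\subset t^2H_n=H_{n+2},
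\]
and Lemma \ref{lem:ns}(2) applies.

A product of two conjugacy classes does not depend on their order. So in the remaining case we may assume that $b=h_2$ satisfies $b^2x\ne x$ for some $x\in M$. The ends $x,bx,b^2x$ are distinct, so there is a half-space $U$ such that $U$, $V=bU$ and $bV$ are pairwise disjoint. In particular, $V\Subset U^*$. There is also a half-space $U_1$ with $h_1U_1\Subset U_1^*$. Conjugating by a homeomorphism that takes $U_1$ to $V^*$, we obtain a conjugate $a$ of $h_1$ with $W:=aV^*\Subset V$. The product $\psi=ab$ satisfies
\[
\psi U^*=W\Subset V\Subset U^* .
\]
We now conjugate $a$ so that $\psi$ contracts $W$, and then conjugate $b$ so that $\psi^{-1}$ contracts $U$.

We have $\psi W\Subset W$. Let $\alpha\colon W\to\psi W$ be a contraction that agrees with $\psi$ on $\partial W$. Define $u$ to be $\alpha\psi^{-1}$ on $\psi W$ and the identity elsewhere. Since $u$ is supported in $W$, we have $uau^{-1}=ua$ on $V^*=bU^*$. So $uau^{-1}$ still maps $V^*$ onto $W$, and $(uau^{-1})b=u\psi=\alpha$ on $W$. Replacing $a$ by $uau^{-1}$, we may assume that $\psi|_W$ is a contraction.

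Next, $\psi^{-1}U\Subset U$. As in the previous paragraph, there is a homeomorphism $v$ supported in $U$ such that $v\psi^{-1}|_U$ is a contraction. Put $b'=vbv^{-1}$ and $\psi'=ab'$. Then $b'U=V$, so $\psi'U^*=W$. Both $V$ and $bV$ miss $U$, so $b'=b$ on $V$. Hence $\psi'|_W=\psi|_W$ is a contraction. Finally, $a^{-1}U\subset a^{-1}W^*=V$, and $(b')^{-1}=vb^{-1}$ on $V$. Hence $(\psi')^{-1}|_U=v\psi^{-1}|_U$ is a contraction. Thus $\psi'$ is north--south.
\end{proof}

\section{Three involutions are not enough}\label{sec:lower}

The obstruction in this section does not use self-similarity.

\begin{theorem}\label{thm:lower}
Suppose that $\Sigma$ has genus $0$ and at least two non-isolated ends, or that $\Sigma$ has at least five ends accumulated by genus. Then some element of $\mcg(\Sigma)$ cannot be written as $abc$ with $a^2=b^2=c^2=1$.
\end{theorem}

Any representative of such a mapping class has the same property in $\Homeo^+(\Sigma)$. Every uniformly self-similar surface satisfies the hypothesis, so this theorem completes the proof of Theorem \ref{thmA}.

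\begin{proof}
In each case we will name a mapping class $f$ that fixes every end. Suppose that $f=abc$ with $a^2=b^2=c^2=1$. Let $L=\langle a,b,c\rangle$, and let $V$ be the image of $L$ in the homeomorphism group of $E$. The images of $a$, $b$ and $ab$ all square to the identity, and the image of $c$ equals that of $ab$. So $|V|\le4$. Since $L$ is generated by torsion, every homomorphism $L\to\Z$ vanishes.

\medskip
\emph{Genus $0$.} Write $\Sigma=S^2\setminus E$. Let $x\ne y$ be non-isolated ends, let $\gamma$ be a simple closed curve separating them, and let $f$ be the Dehn twist $T_\gamma$. Choose a representative $\ell_v\in L$ of each $v\in V$, with $\ell_1=1$, and put $\gamma_v=\ell_v^{-1}\gamma$. Choose ends $z\ne x$ and $w\ne y$ so close to $x$ and $y$ that no $\gamma_v$ separates $z$ from $x$ or $w$ from $y$.

Let $g$ be a homeomorphism of $S^2$ fixing $x,y,z,w$. Its lifts to the universal cover of the annulus $S^2\setminus\{x,y\}$ commute with the deck group $\Z$. Exactly one lift fixes the preimages of $z$. This lift moves the preimages of $w$ by a deck transformation $\lambda(g)\in\Z$. The function $\lambda$ is a homomorphism, and is invariant under isotopy relative to the four points. So it defines a homomorphism on the kernel $L_0$ of $L\to V$.

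If $\gamma_v$ does not separate $x$ from $y$, then all four points lie on one side of it, and $\lambda(T_{\gamma_v})=0$. Otherwise $\gamma_v$ is a core curve of the annulus with $z$ on the side of $x$ and $w$ on the side of $y$. In that case $\lambda(T_{\gamma_v})=\varepsilon$, where $\varepsilon=\pm1$ depends only on our orientation conventions.

Compose the transfer homomorphism $L\to L_0/[L_0,L_0]$ with $\lambda$. Since $L_0$ is normal and contains $f$, the resulting homomorphism $L\to\Z$ sends $f$ to
\[
\sum_{v\in V}\lambda(\ell_v^{-1}f\ell_v)=\sum_{v\in V}\lambda(T_{\gamma_v})=\varepsilon\cdot\#\{v:\gamma_v\text{ separates $x$ from $y$}\}.
\]
This is non-zero because of the term $v=1$, a contradiction.

\medskip
\emph{Infinite genus.} We recall the flux homomorphisms of Aramayona, Patel and Vlamis \cite{APV}. Let $U\subset E$ be a non-empty proper clopen set, and let $D,D'$ be pieces with $E(D)=E(D')=U$. Choose a compact subsurface $K$ containing $\partial D\cup\partial D'$ in its interior, such that no component of $\Sigma\setminus K$ has compact closure. Such a component lies in $D$ exactly when its ends lie in $U$, so $D\setminus K=D'\setminus K$. Hence
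\[
\delta(D,D')=\tfrac12\bigl(\chi(K\cap D')-\chi(K\cap D)\bigr)
\]
does not depend on $K$. It is invariant under homeomorphisms and satisfies $\delta(D,D'')=\delta(D,D')+\delta(D',D'')$. It vanishes when $\partial D$ is carried to $\partial D'$ by an ambient isotopy, since the isotopy can be taken compactly supported.

It follows that $\Phi_U(g)=\delta(D,gD)$ is independent of $D$ and is a homomorphism on the whole stabilizer of $U$ in $\mcg(\Sigma)$. It counts the handles moved towards $U$. For distinct $x,y\in E^g$, a handle shift $h$ from $y$ to $x$ fixes every end and satisfies $\Phi_U(h)=\mathbf 1_U(x)-\mathbf 1_U(y)$ for all $U$; see \cite{APV}.

Choose distinct ends $y,x_1,\dots,x_4\in E^g$ and handle shifts $h_i$ from $y$ to $x_i$. Let $f=h_1h_2h_3h_4$. The orbit $Vy$ has at most four points, so it misses some $x_j$. Choose a $V$-invariant clopen set $U$ that contains $Vy$ but not $x_j$. Then $\Phi_U$ is defined on $L$, and
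\[
\Phi_U(f)=\#\{i:x_i\in U\}-4<0,
\]
a contradiction.
\end{proof}

\section{Surfaces with one maximal end}\label{sec:one}

In a uniformly self-similar surface, every block lies in the interior of a half-space missing $\mu$, and all half-spaces are homeomorphic. So the surface is absorbing, and Theorem \ref{thmC} follows from Theorem \ref{thmA}. From now on $\Sigma$ is self-similar, of infinite type, and $M=\{\mu\}$. All homeomorphisms fix $\mu$, so they take blocks to blocks.

\subsection{Types of blocks}

Every compact subset of $\widehat\Sigma\setminus\{\mu\}$ lies in the interior of $\widehat D$ for some block $D$. By Proposition \ref{prop:ends} and Theorem \ref{thm:class}, every piece containing $\mu$ is homeomorphic to $\Sigma$ minus an open disc, by a map fixing $\mu$. Therefore \emph{every block has a copy disjoint from any given block}.

The \emph{type} $[D]$ of a block is its homeomorphism class, which is determined by its genus and ends space. Joining disjoint blocks by a strip adds the genera and takes the disjoint union of the ends spaces. This makes the set of types a commutative monoid, in which the disc is $0$. A band $B$ between blocks $D\subset\inte D'$ also has a type, namely that of the block obtained by cutting it along an arc joining its boundary circles. We have $[D']=[D]+[B]$.

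Write $a\le b$ if $b=a+c$ for some type $c$. Then $a\le[D]$ exactly when $\inte D$ contains a block of type $a$. Call $b$ \emph{full} if $a\le b$ for all types $a$. Thus $\Sigma$ is absorbing exactly when a full type exists. The next argument is modeled on Cuntz's description of $K_0$ for purely infinite $C^*$-algebras \cite{Cun}.

\begin{lemma}\label{lem:group}
If $\Sigma$ is absorbing, the full types form a group. If $e$ is its identity element, then for every type $a$ there is a full type $c$ with $a+c=e$.
\end{lemma}

\begin{proof}
The sum of a full type and any type is full. Let $b$ be full and $a$ arbitrary. Since $a+b\le b$, we have $b=a+(b+d)$ for some $d$, and $b+d$ is full. So $a+c=b$ has a full solution $c$. A non-empty commutative semigroup in which all such equations are solvable is a group. The last claim is the case $b=e$.
\end{proof}

\subsection{Absorbing surfaces}

Assume that $\Sigma$ is absorbing. Call a block \emph{standard} if it has type $e$. For standard blocks, write $D\Subset D'$ if $D\subset\inte D'$ and the band $B$ between them has full type. In that case $e+[B]=e$, so $[B]=e$ by Lemma \ref{lem:group}. Hence all such bands are homeomorphic.

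An \emph{exhaustion} is a sequence $D_0\Subset D_1\Subset\cdots$ of standard blocks with union $\Sigma$. By Lemma \ref{lem:group}, any block can be enlarged to a standard one across a band of full type: attach a disjoint block of type $c$ by a strip, and thicken. So exhaustions exist, and each term can be chosen as large as we like. Working band by band, we can map any exhaustion to any other.

A \emph{dilation} is a homeomorphism $t$ such that $(t^nD)_{n\ge0}$ is an exhaustion for some $D$. Similar maps are used in \cite{BV,VlaB}.

\begin{lemma}\label{lem:dil}
\begin{enumerate}
\item Every $f\in\Homeo^+(\Sigma)$ has the form $st^{-1}$ with $s,t$ dilations.
\item If $s,t$ are dilations, then $s=c\,ktk^{-1}$ for some $k$ and some $c$ supported in a block.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose an exhaustion with $f^{-1}D_n\subset\inte D_{n+1}$, and a homeomorphism $r$ with $rD_n=D_{n+1}$ for all $n\ge0$. Then $t=r^2$ is a dilation. The map $s=ft$ satisfies $\inte(sD_n)\supset D_{n+1}$. So $D_0\Subset sD_0$ and $s^nD_0\supset D_n$, and $s$ is a dilation too.

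For (2), let $(t^nD)$ and $(s^nD')$ be exhaustions. As in Lemma \ref{lem:ns}(3), there is a homeomorphism $k\colon D^*\to(D')^*$ with $kt=sk$. Extend it to a map $D\to D'$. Then $ktk^{-1}=s$ outside $D'$, so $c=s(ktk^{-1})^{-1}$ is supported in $sD'$.
\end{proof}

We now put $\Sigma$ in a convenient form. In $\R^2$, replace the disc of radius $1/4$ about each point $(n,0)$, $n\in\Z$, by a standard block. Since $e+e=e$, the rectangles $[-n-\frac12,n+\frac12]\times[-n-1,n+1]$ and the bands between them all have type $e$. So the resulting surface is homeomorphic to $\Sigma$, and we identify the two. For $a\in\Z+\frac12$, let $X(a)$ be the part of $\Sigma$ where $x\ge a$.

Let $T$ be a homeomorphism of $\Sigma$ extending $(x,y)\mapsto(x+1,y)$. The rotation $(x,y)\mapsto(1-x,-y)$ exchanges the inserted blocks in pairs, so it extends to an involution $\tau$ of $\Sigma$. Call $g$ a \emph{translation} if $gX(a_n)=X(a_{n+1})$ for some strictly increasing sequence $(a_n)_{n\in\Z}$ in $\Z+\frac12$.

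\begin{lemma}\label{lem:trans}
Any two translations are conjugate. Each is a product of two conjugates of $\tau$.
\end{lemma}

\begin{proof}
Let $g,g'$ be translations with sequences $(a_n),(a'_n)$. Let $S$ be the strip $a_0\le x\le a_1$ of $\Sigma$, and define $S'$ likewise.

Any homeomorphism $\partial S\to\partial S'$ that preserves left and right and is increasing in $y$ extends to $S\to S'$. Indeed, interpolating linearly in thin collars reduces us to boundary maps that preserve $y$. We then use a map that is affine in $x$ where $|y|\ge1$, and apply Theorem \ref{thm:class} to the two remaining rectangles, which both have type $e$.

So we can choose $k_0\colon S\to S'$ with $k_0g=g'k_0$ on the left side of $S$. The maps $(g')^nk_0g^{-n}$ on the strips $g^nS$ fit together to a conjugacy from $g$ to $g'$. Finally, $(T\tau T^{-1})\tau$ sends $X(a)$ to $X(a+2)$, so it is a translation.
\end{proof}

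\begin{lemma}\label{lem:fourinv}
Every homeomorphism supported in a block is a commutator. Every dilation is a product of four conjugates of $\tau$.
\end{lemma}

\begin{proof}
Let $c$ be supported in a block. Choose $m\in\Z+\frac12$ with $m\ge\frac32$ such that the block lies in $|x|<m$. Then $cX(a)=X(a)$ for $|a|\ge m$. Put $N=2m+2$. The map $cT^N$ sends $X(a)$ to $X(a+N)$ for $a\ge-m$, and its inverse sends $X(a)$ to $X(a-N)$ for $a\le-m$. So it is a translation, and is conjugate to $T^N$. Hence $c=(cT^N)T^{-N}$ is a commutator.

Next we build a particular dilation $t_0$. Define $\alpha(x)=3x$ for $|x|\le\frac12$, and $\alpha(x)=x\pm1$ for $\pm x\ge\frac12$. The map $(x,y)\mapsto(\alpha(x),2y)$ sends each box $[n-\frac12,n+\frac12]\times[-1,1]$ to a rectangle containing one or three inserted blocks. In $\Sigma$, both the box and this rectangle have type $e$. So there is a homeomorphism $t_0$ of $\Sigma$ that is given by this formula outside the interiors of the boxes. The forward images of the central box form an exhaustion, so $t_0$ is a dilation. Moreover, $t_0X(a)=X(a\pm1)$ for $\pm a>0$.

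By Lemma \ref{lem:dil}(2), every dilation is conjugate to $ct_0$ for some $c$ supported in a block. Take $m$ and $N$ as above, and put $g=ct_0T^N$. Then
\[
gX(a)=X(a+N+1)\ \text{ for }a\ge-m,\qquad g^{-1}X(a)=X(a+1-N)\ \text{ for }a\le-m .
\]
So $g$ is a translation. By Lemma \ref{lem:trans}, $ct_0=gT^{-N}$ is a product of four conjugates of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
Write $f=st^{-1}$ as in Lemma \ref{lem:dil}(1). By Lemma \ref{lem:fourinv}, $f$ is a product of eight conjugates of $\tau$. By Lemma \ref{lem:dil}(2), $f=c\cdot ktk^{-1}t^{-1}$ with $c$ supported in a block, so $f$ is a product of two commutators.

Since $\Sigma$ has infinite type, $e\ne0$. As $e+e=e$, a standard block has infinitely many ends. So $\tau$ moves an end and is non-trivial in $\mcg(\Sigma)$. Both statements therefore pass to $\mcg(\Sigma)$.
\end{proof}

Theorem \ref{thm:lower} applies to these surfaces. In genus $0$, each standard block has a non-isolated end. In infinite genus, each standard block has infinite genus, being full, and so has an end in $E^g$. Thus at least four involutions are needed.

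\begin{remark}\label{rem:tel}
Let $\Sigma$ be orientable and telescoping in the sense of \cite{VlaB}, with one maximal end $\mu$. Then it has genus $0$ or $\infty$, and there is a piece $P$ containing $\mu$ with two properties. Every piece in $\inte P$ that contains $\mu$ can be mapped onto $P$ by a homeomorphism of $\Sigma$, and $P^*$ can be mapped into $P$. Hence every neighborhood of $\mu$ contains disjoint copies of $E(P)$ and $E(P^*)$, so $\Sigma$ is self-similar. Also, every block lies in the interior of a copy of $P^*$, so $\Sigma$ is absorbing.
\end{remark}

\subsection{Non-absorbing surfaces}

Now assume that no type is full. Fix a point $\ast\in\Sigma$. Regard $\Gamma=\mcg(\Sigma,\ast)$ as the subgroup of $\mcg(\Sigma\setminus\{\ast\})$ that fixes the puncture $\ast$. Call a five-holed sphere $K\subset\Sigma\setminus\{\ast\}$ \emph{good} if its boundary curves are separating, essential and pairwise non-isotopic, and $gK\cap K\neq\emptyset$ for every homeomorphism $g$ of $\Sigma$ fixing $\ast$.

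\begin{lemma}\label{lem:good}
There is a locally finite sequence of pairwise disjoint good five-holed spheres $K_1,K_2,\dots$.
\end{lemma}

\begin{proof}
Let $D$ be a block that is not a disc and has $\ast$ in its interior. It suffices to find a good five-holed sphere in $D^*$, since we may then enlarge $D$ and repeat.

As $[D]$ is not full, there is a type $a\not\le[D]$. Replacing $a$ by $a+a$, we may assume that it is not the type of a disc or a once-punctured disc. Choose blocks $A_1,A_2,A_3$ of type $a$, disjoint from each other and from $D$. Join them to $D$ by disjoint strips and thicken, obtaining a block $D'$. Then $K=D'\setminus\inte(D\cup A_1\cup A_2\cup A_3)$ is a five-holed sphere whose boundary curves have the required properties.

Suppose that $g$ fixes $\ast$ and $gK\cap K=\emptyset$. Then $gK$ lies in the interior of $D$, of $(D')^*$, or of some $A_i$. The last case is impossible, because $g(\partial D)$ separates $\ast$ from $\mu$. In the first case $gD'\subset\inte D$, and in the second case $D'\subset\inte(gD)$. Either way $a\le[D']\le[D]$, a contradiction.
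\end{proof}

To obtain quasimorphisms from the $K_n$, we quote three results. Two subsurfaces \emph{overlap} if the boundary of each meets the other essentially.

\begin{itemize}
\item[(Q1)] Let a group of mapping classes preserve a family of pairwise overlapping five-holed spheres. Their curve graphs, with the subsurface projections, satisfy the projection axioms of \cite{BBF15}. Consequently the group acts isometrically on a hyperbolic space in which these curve graphs embed equivariantly as convex subspaces, with uniformly bounded projections to one another. An element that preserves one of the subsurfaces and is pseudo-Anosov on it is loxodromic and WWPD. (See \cite[Sections 4 and 5]{BBF15}, and for surfaces of infinite type \cite[Sections 2.2 and 2.3]{HQR} and \cite[Section 3]{Dom}.)
\item[(Q2)] The mapping class group of the five-punctured sphere contains a pseudo-Anosov element whose two fixed points on the boundary of the curve graph are exchanged by no element of that group \cite{BF}.
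\item[(Q3)] Let a group act on a hyperbolic space, and let $g$ be a loxodromic WWPD element whose two fixed points are exchanged by no element of the group. Then some homogeneous quasimorphism is non-zero on $g$ and vanishes on all elliptic elements. (See \cite[Corollary 3.2]{BBF16} and \cite[Proposition 2.3]{AR}.)
\end{itemize}

\begin{lemma}\label{lem:qm}
Let $K$ be good. There are an element $g\in\Gamma$ supported in $K$ and a homogeneous quasimorphism $q\colon\Gamma\to\R$ such that $q(g)=1$, and $q(h)=0$ whenever $h$ has a representative that is the identity on $K$.
\end{lemma}

\begin{proof}
Two non-isotopic $\Gamma$-translates of $K$ cannot be made disjoint, since $K$ is good. They cannot be nested either, since both are essential five-holed spheres. So they overlap, and (Q1) applies to the orbit of $K$.

Take the pseudo-Anosov element from (Q2), pass to a power that fixes the punctures, and realize it by an element $g\in\Gamma$ supported in $K$. Distinct curve graphs have bounded projections to one another. So an element of $\Gamma$ exchanging the fixed points of $g$ would preserve $K$ up to isotopy, contrary to (Q2). Now apply (Q3) and rescale. An element that is the identity on $K$ fixes the curve graph of $K$ pointwise, so it is elliptic.
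\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
We follow the scheme of \cite{Dom}. Let $\Gamma_c$ be the normal subgroup of $\Gamma$ consisting of the classes with a representative supported in a compact subset of $\Sigma$. It contains the kernel of the surjection $\Gamma\to\mcg(\Sigma)$, which consists of point-pushing maps. So
\[
A=\Gamma/\bigl(\Gamma_c\,[\Gamma,\Gamma]\bigr)
\]
is a quotient of $G(\Sigma)$. It suffices to show that $A$ surjects onto $\bigoplus_{2^{\aleph_0}}\Q$.

Let $g_n$ and $q_n$ be given by Lemma \ref{lem:qm} for $K_n$, and let $\Delta_n$ be the defect of $q_n$. Define a homomorphism
\[
\iota\colon\Z^{\N}\to\Gamma,\qquad \iota(k)=\prod_n g_n^{k_n}.
\]
Homogeneous quasimorphisms are additive on commuting elements, so $q_n(\iota(k))=k_n$.

Suppose that $\iota(k)$ is trivial in $A$. Then it is the product of some $h\in\Gamma_c$ and some number $r$ of commutators. For large $n$, $h$ is the identity on $K_n$, so $q_n(h)=0$. Also $|q_n|\le\Delta_n$ on commutators. Therefore
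\begin{equation}\label{eq:growth}
|k_n|\le 2r\Delta_n\quad\text{for all large }n.
\end{equation}

Let $\mathcal D\subset\Z^\N$ be the subgroup of sequences $k$ such that each positive integer divides all but finitely many $k_n$. Finitely supported sequences are trivial in $A$, so the image of $\mathcal D$ in $A$ is divisible. Choose integers $m_n\ge n(1+\Delta_n)$ with $n!\mid m_n$. Choose a family of $2^{\aleph_0}$ infinite subsets $I\subset\N$ with pairwise finite intersections, and put $k^I=(m_n\mathbf 1_I(n))_n\in\mathcal D$.

Any non-trivial integer combination $k$ of the $k^I$ has $|k_n|\ge m_n$ for infinitely many $n$, so it violates (\ref{eq:growth}) for every $r$. Thus the images of the $k^I$ in $A$ are linearly independent. The divisible image of $\mathcal D$ therefore contains a copy of $\bigoplus_{2^{\aleph_0}}\Q$. A divisible subgroup of an abelian group is a direct summand, so $A$ surjects onto $\bigoplus_{2^{\aleph_0}}\Q$.
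\end{proof}

A group with a non-trivial torsion-free abelian quotient is neither perfect nor generated by torsion. This gives the last sentence of Theorem \ref{thmC}.

\begin{remark}
A full type $b$ satisfies $b+b\le b$. No non-empty countable compact space contains two disjoint clopen copies of itself, since its last non-empty Cantor--Bendixson derivative is finite. Hence the sphere minus $\omega^\alpha+1$ is non-absorbing for every countable ordinal $\alpha\ge1$, and Theorem \ref{thmC}(2) applies to it. In \cite{MT} this conclusion is proved for successor ordinals $\alpha$.
\end{remark}

\end{document}
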